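\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{introcor}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_p}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spch}{\Sp^{\mathrm{ch}}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\MU}{\mathrm{MU}}
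\newcommand{\BP}{\mathrm{BP}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{end}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\ideal}[1]{\langle #1\rangle}

\begin{document}

\title{On the Chromatic Cells of Algebraic $K$-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carmeli conjectured that algebraic $K$-theory preserves the class of spectra built from the telescopes $T(n)$ and from $\FF$. We disprove the conjecture, prove it for all almost $L_n^f$-local ring spectra, and show that it holds without exception for a larger class defined by Eilenberg--MacLane spaces. In particular, the $K$-theory of a ring spectrum in Carmeli's class never supports a $J$-homomorphism of height greater than one.
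\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}
Fix a prime $p$, and let $F(n)$ be a finite spectrum of type $n$, with telescope $T(n)$. A spectrum $X$ is \emph{almost $L_n^f$-local} if $X\otimes F(n+1)$ is bounded above. The Quillen--Lichtenbaum conjecture, now a theorem, implies that $K(\ZZ)$ is almost $L_1^f$-local \cite{Wal84,Voe11}. Ausoni and Rognes predicted that, in the same way, the $K$-theory of a suitably finite ring spectrum of height $n$ is almost $L_{n+1}^f$-local \cite{AR08}. Hahn and Wilson proved this for $\mathbb{E}_3$-forms of $\BP\ideal{n}$ \cite{HW22}.

Such boundedness requires some regularity: it already fails for $\FF[x]/x^2$ \cite{HM97}. What is known for an arbitrary almost $L_n^f$-local ring spectrum is much weaker, namely that its $K$-theory is $T(i)$-acyclic for $i\ge n+2$ \cite{CMNN24,LMMT24} (see also \cite{BM26}).

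Carmeli \cite{Car23} isolated a property between boundedness and vanishing. Let $\Spch$ be the localizing ideal of spectra generated by $T(0),T(1),T(2),\dots$ and $\FF$. He proved that maps from a connective $X\in\Spch$ to the units $\Sph_p^\times$ of the $p$-complete sphere see only heights $0$ and $1$. The motivation, which goes back to Clausen \cite{Cla11}, is to decide whether $K$-theory spectra of higher height can serve as sources of new $J$-homomorphisms. Carmeli deduced from the theorems above that $K(R)\in\Spch$ for algebras over $\ZZ$ and over $\BP\ideal{n}$, and proposed the following general statement.

\begin{conjecture}[{\cite[\S1.2]{Car23}}]
The $K$-theory of every $\mathbb{E}_1$-ring spectrum in $\Spch$ belongs to $\Spch$.
\end{conjecture}

In this paper we settle the conjecture, together with the question about $J$-homomorphisms that it was meant to answer.

\subsection{Main Results}
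The conjecture is false at every prime, even for commutative rings. All undecorated tensor products are over $\Sph$.

\begin{theorem}\label{intro:counter}
Let $R=\FF\oplus(\FF\otimes\FF)$ be the trivial square-zero extension of $\FF$ by the free bimodule. The fiber of $K(R)\to K(\FF)$ is a non-zero summand of $K(R)$, and every map to it from an object of $\Spch$ is null. Thus $R\in\Spch$ but $K(R)\notin\Spch$. The conjecture also fails for the commutative ring spectrum $\FF\times_{\FF\otimes\FF}\FF$.
\end{theorem}

On the other hand, the conjecture holds for all the rings to which the redshift philosophy is usually applied, with no finiteness or regularity assumption. We write $\ideal{X}$ for the localizing ideal generated by $X$.

\begin{theorem}\label{intro:positive}
Let $n\ge 0$.
\begin{enumerate}
\item If $R$ is an almost $L_n^f$-local $\mathbb{E}_1$-ring spectrum, then the fiber of $K(R)\to L_{n+1}^fK(R)$ belongs to $\ideal{\FF}$. In particular, $K(R)\in\Spch$.
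\item Let $R$ be a commutative ring spectrum which is $T(i)$-acyclic for all $i>n$. Suppose that $R\otimes V$ admits an $\FF$-module structure for some finite spectrum $V$ with $H_*(V;\FF)\neq0$. Then $K(R)\otimes F(n+2)$ is built from $\FF$-modules by finitely many extensions and retracts.
\end{enumerate}
\end{theorem}

Part (1) is a Quillen--Lichtenbaum theorem up to $\FF$-cells. It applies to every $L_n^f$-local ring spectrum, such as the $T(n)$-local sphere, and to the connective covers of such rings. It also applies to every truncated ring spectrum and to every ring spectrum of fp-type in the sense of \cite{MR99}.

Part (2) is sharp in two ways, by Theorem~\ref{intro:counter}. The first counterexample is itself an $\FF$-module, so commutativity cannot be dropped. The second is the fiber of a map of $\FF$-modules, so one cannot allow $R\otimes V$ to be an extension of two $\FF$-modules.

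Our third result is a corrected form of the conjecture. For $m\ge1$, let $\ideal{B^mC_p}$ be the ideal generated by the reduced suspension spectrum of the Eilenberg--MacLane space $B^mC_p$, and set
\[
\Sp^{[m]}:=\{X\in\Sp: X\otimes F(m)\in\ideal{B^mC_p}\}.
\]

\begin{theorem}\label{intro:corrected}
The localizing ideal $\Sp^{[m]}$ contains $\Spch$ and all $\MU$-modules. If $R\in\Sp^{[m]}$ is an $\mathbb{E}_1$-ring spectrum, then $K(R)\in\Sp^{[m]}$.
\end{theorem}

The case $m=2$ is what the application to $J$-homomorphisms needs. So this application holds unconditionally, although the conjecture does not.

\begin{introcor}\label{intro:J}
Let $R$ be an $\mathbb{E}_1$-ring spectrum in $\Sp^{[2]}$, for example one that belongs to $\Spch$ or admits an $\MU$-module structure. Then for all $t\in\ZZ$,
\[
\Map(\tau_{\ge0}\Sigma^{-t}K(R),\Sph_p^\times)\simeq
\Hom(K_t(R),\FF^\times)\times
\Map\big(\tau_{\ge0}\Sigma^{-t}L_{K(1)}K(R),(\Sph_p^\times)^\wedge_p\big).
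\]
\end{introcor}

\begin{rem}
We do not characterize all the ring spectra whose $K$-theory lies in $\Spch$. Nor does Theorem~\ref{intro:positive} assert the boundedness predicted by Ausoni and Rognes in the regular case.
\end{rem}

\subsection{Outline of the Proofs}
Theorems \ref{intro:counter} and \ref{intro:positive} both come down to how the Milnor primitives $Q_j$ act for large $j$.

Let $B$ be a connective commutative ring spectrum with $\pi_0B=\ZZ$. We show that $B$ becomes an $\FF$-module after tensoring with a finite complex precisely when the Milnor generators $\bar\tau_j$ of the dual Steenrod algebra lift to $H_*B$ for $j\gg0$. By a theorem of Bruner and Rognes \cite{BR05}, this condition passes from $B$ to all the finite approximations of $\THH(B)^{h\TT}$, with the loss of one generator. Their theorem was designed as a homological approach to redshift (see \cite{Rog14}, and \cite{AKS} for a related vanishing result). Our observation is that the loss is uniform, so that one complex of Mitchell \cite{Mit85} splits all the approximations at once. This controls $\TC(B)$ without any information about the Frobenius. We apply it to connective models of $L_n^f\Sph$ and to the truncations of $\Sph$, and these two universal cases give Theorem~\ref{intro:positive}.

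In the counterexample, the relative $\THH$ is assembled from $p$-th tensor powers. The Segal conjecture then makes the Frobenius $\varphi$ invertible. The $Q_j$ act trivially on the Tate cohomology of a $p$-th tensor power, and this makes the canonical map vanish on maps out of $\FF$. Hence $\hom(\FF,-)$ inverts $\varphi-\can$ and annihilates the relative $\TC$.

Finally, Theorem~\ref{intro:corrected} is reduced to Theorem~\ref{intro:positive} by the strategy that Land, Mathew, Meier and Tamme used for purity \cite{LMMT24}. The additional ingredient is that $\Sigma^\infty\Omega^\infty$ preserves the $m$-connected objects of $\ideal{B^mC_p}$.

\subsection{Conventions}
A ring spectrum is an $\mathbb{E}_1$-ring, and commutative means $\mathbb{E}_\infty$. Homology and cohomology have coefficients in $\FF$. We write $\hom$ for mapping spectra and $\TT$ for the circle group. For $n\ge1$ the spectrum $F(n)$ is $p$-power torsion, $T(0)=\Sph[1/p]$, and $L_n^f$ is the smashing localization with kernel $\ideal{F(n+1)}$. We use the thick subcategory theorem \cite{HS98} freely. By $K$ we mean non-connective $K$-theory. It differs from connective $K$-theory $K^{\mathrm{cn}}$ by a bounded above spectrum, and the results above hold for both.

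We use the following results of \cite[\S\S2--6]{Car23}.
\begin{itemize}
\item[(C1)] A bounded above spectrum belongs to $\ideal{\ZZ}\subseteq\Spch$. If its homotopy groups are $p$-power torsion, it belongs to $\ideal{\FF}$.
\item[(C2)] If $v$ is a self-map of $X$, then $X/v$ and $v^{-1}X$ together generate $\ideal{X}$. In particular, $L_n^f$-local spectra belong to $\Spch$.
\item[(C3)] $\Spch\cap\ideal{F(m)}\subseteq\ideal{B^mC_p}$. Thus $\Spch\subseteq\Sp^{[m]}$.
\item[(C4)] There is a $p$-complete spectrum $\mathfrak g$ with $\tau_{\ge0}\mathfrak g\simeq(\Sph_p^\times)^\wedge_p$, such that $\hom(X,\mathfrak g)=0$ for all $X$ in $\ideal{\ZZ}$ or in $\ideal{B^2C_p}$.
\end{itemize}
We also use four standard inputs on $K$-theory.
\begin{itemize}
\item[(K1)] Let $A\to A'$ be a map of connective ring spectra which is surjective on $\pi_0$ with nilpotent kernel. Then its relative $K$-theory and relative $\TC$ agree \cite{DGM13}.
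\item[(K2)] For a bounded below cyclotomic spectrum $X$, the spectrum $\TC(X)$ is the fiber of $\varphi-\can\colon X^{h\TT}\to\prod_\ell (X^{tC_\ell})^{h\TT}$, where $\ell$ runs over the primes \cite{NS18}.
\item[(K3)] If $i\ge2$ and a ring spectrum $A$ is $T(i-1)\oplus T(i)$-acyclic, then $K(A)$ is $T(i)$-acyclic \cite{CMNN24,LMMT24}.
\item[(K4)] The spectrum $K(\ZZ)\otimes F(2)$ is bounded \cite{Wal84,Voe11}.
\end{itemize}

\section{Nilpotence and the Steenrod Algebra}

We begin with two ways in which a spectrum can be finitely built from $\FF$.

\begin{defn}
A spectrum is \emph{split} if it admits an $\FF$-module structure. It is \emph{nilpotent} if it belongs to the thick subcategory generated by the split spectra.
\end{defn}

A spectrum $X$ is split if and only if the Hurewicz map $\pi_*X\to H_*X$ is injective. Indeed, a linear retraction of the Hurewicz map gives an isomorphism $X\to\bigoplus_i\Sigma^i\pi_iX$. Both classes are closed under retracts and under tensoring with arbitrary spectra, and both lie in $\ideal{\FF}$. A module $X$ over a ring spectrum $A$ is a retract of $A\otimes X$. Hence, if $A\otimes V$ is split or nilpotent, then so is $X\otimes V$.

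Let $\cA$ be the Steenrod algebra and let $\cA_*=H_*\FF$ be its dual.

\begin{lem}\label{lem:adams}
Let $X$ be a bounded below spectrum which is annihilated by a power of $p$. If $\Ext^s_{\cA_*}(\FF,H_*X)=0$ for all $s>0$, then $X$ is split.
\end{lem}

\begin{proof}
The spectrum $X$ is $\FF$-nilpotent complete \cite{Bou79}, and its Adams spectral sequence is concentrated on the zero line. Hence the Hurewicz map is injective.
\end{proof}

We recall some facts about $\cA$, for which we refer to \cite{Mar83}. It is the union of the finite sub-Hopf algebras $\cA(k)$, generated by $\beta,P^1,\dots,P^{p^{k-1}}$, or by $Sq^1,\dots,Sq^{2^k}$ if $p=2$. It is free over each of them. Set
\[
J_k:=\cA\cdot\cA(k)^{>0}\subseteq\cA,\qquad \Gamma_k:=(\cA/J_k)^\vee\subseteq\cA_*.
\]
Let $\bar\tau_j\in\cA_*$ be the conjugate of the Milnor generator of degree $2p^j-1$. At $p=2$, this is the class usually called $\bar\xi_{j+1}$. By Milnor's formula for the coproduct, $\Gamma_k$ is the smallest subcomodule algebra of $\cA_*$ which contains $\bar\tau_j$ for all $j>k$. In particular, the Milnor primitive $Q_{k+1}$ does not belong to $J_k$.

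\begin{lem}\label{lem:ann}
Let $a\in\cA(k)$ be non-zero and homogeneous. If $\theta\in\cA$ satisfies $\theta a=0$, then $\theta\in J_k$. In particular, $Q_{k+1}a\neq0$.
\end{lem}

\begin{proof}
We may assume that $\theta$ is homogeneous. Write $\theta=\sum b_i\theta_i$, where the $b_i$ form a homogeneous basis of $\cA$ as a right $\cA(k)$-module. Then $\theta_ia=0$ for all $i$, so no $\theta_i$ is a non-zero scalar.
\end{proof}

By a theorem of Mitchell \cite{Mit85}, for each $k$ there is a finite $p$-local spectrum $V_k$ whose cohomology is a non-zero free $\cA(k)$-module. Since the Bockstein acts freely, $V_k$ is annihilated by a power of $p$.

\begin{lem}\label{lem:bounded}
If $X$ is a bounded spectrum, then $X\otimes V_k$ is split for $k\gg0$.
\end{lem}

\begin{proof}
The spectrum $X$ is a module over $\tau_{\le d}\Sph$ for some $d$, so we may take $X=\tau_{\le d}\Sph$. Since $\cA$ is coherent, induction on the Postnikov tower shows that $H^*X$ is finitely presented (cf.\ \cite{MR99}). Thus, for $k\gg0$, it has the form $\cA\otimes_{\cA(k)}M$. Then $H^*(X\otimes V_k)\cong\cA\otimes_{\cA(k)}(M\otimes H^*V_k)$ is free of finite type, and Lemma~\ref{lem:adams} applies.
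\end{proof}

The next two propositions translate between splittings and homology classes.

\begin{prop}\label{prop:split-to-classes}
Let $B$ be a connective ring spectrum with $\pi_0B=\ZZ$. Suppose that $B\otimes V$ is split for some finite spectrum $V$ with $H_*V\ne0$. Then the image of $H_*B\to\cA_*$ contains $\Gamma_k$ for some $k$.
\end{prop}

\begin{proof}
Let $\iota\in H^0B$ be the class of the map $B\to\FF$, and let $v\in H^*V$ be a non-zero class of top degree. The $\cA$-module $H^*(B\otimes V)$ is a product of shifts of $\cA$. Choose a non-zero coordinate $a$ of $\iota\otimes v$, and choose $k$ with $a\in\cA(k)$.

If $\theta\iota=0$, then $\theta(\iota\otimes v)=\theta\iota\otimes v=0$. Hence $\theta a=0$, and $\theta\in J_k$ by Lemma~\ref{lem:ann}. So the kernel of $\cA\to H^*B$ is contained in $J_k$. This is the dual of the claim.
\end{proof}

We need the converse for rings which are not connective. It is a variant of the Milnor--Moore argument.

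\begin{prop}\label{prop:classes-to-split}
Let $A$ be a bounded below commutative ring spectrum with a ring map $A\to\FF$, and let $\fa$ be the kernel of $H_*A\to\cA_*$. Suppose that:
\begin{enumerate}
\item the image of $H_*A\to\cA_*$ contains $\Gamma_k$;
\item for every $d$, the ideal $\fa^j$ vanishes in degrees $\le d$ for $j\gg0$.
\end{enumerate}
Then $A\otimes V_k$ is split.
\end{prop}

\begin{proof}
Each $E_j:=\fa^j/\fa^{j+1}$ is a module over $H_*A/\fa\supseteq\Gamma_k$ in the category of comodules. The unit and the action exhibit $E_j$ as a comodule retract of $\Gamma_k\otimes E_j$. The comodule $\Gamma_k\otimes H_*V_k$ is cofree, being dual to $\cA\otimes_{\cA(k)}H^*V_k$. Its tensor product with any comodule is therefore cofree. It follows that
\[
\Ext^s_{\cA_*}(\FF,E_j\otimes H_*V_k)=0\qquad(s>0).
\]
By induction on $j$, the same holds with $H_*A/\fa^j$ in place of $E_j$. The cobar complex shows that $\Ext^{s,t}_{\cA_*}(\FF,N)$ depends only on the part of $N$ in degrees $\le t$. So by (2) the same holds with $H_*A$ in place of $E_j$, and we conclude by Lemma~\ref{lem:adams}.
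\end{proof}

\section{$K$-Theory of Commutative Ring Spectra}

We now show that the homological condition of the previous section survives the passage to circle fixed points. For a commutative ring spectrum $A$ with a $\TT$-action, let $A_s$ be the limit of the corresponding local system over $\mathbb{CP}^{s-1}\subseteq B\TT$. Thus $A_1=A$ and $A^{h\TT}\simeq\lim_sA_s$. The homology of this tower gives a multiplicative spectral sequence with $E^2=\FF[y]\otimes H_*A$, and we write $d^2x=y\cdot\delta x$.

We need the following special case of the main theorem of \cite{BR05}. For a class $x$ of degree $2r-1$, let $\rho(x)$ denote the Dyer--Lashof operation $Q^r(x)$ if $p$ is odd, and $Q^{2r}(x)$ if $p=2$.

\begin{thm}[{Bruner--Rognes \cite[Theorem 1.2]{BR05}}]\label{thm:BR}
For every $x\in H_*A$ of odd degree, the class $\rho(x)-x(\delta x)^{p-1}$ is an infinite cycle. That is, it belongs to the image of $H_*A_s\to H_*A$ for every $s$.
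\end{thm}

\begin{prop}\label{prop:TCminus}
Let $B$ be a connective commutative ring spectrum with $\pi_0B=\ZZ$, such that the image of $H_*B\to\cA_*$ contains $\Gamma_k$. Then $\THH(B)^{h\TT}\otimes V_{k+1}$ is nilpotent.
\end{prop}

\begin{proof}
Set $A=\THH(B)$. The ring map $\epsilon\colon A\to B\to\FF$ is equivariant for the trivial action on $\FF$. We check the hypotheses of Proposition~\ref{prop:classes-to-split} for the composite $A_s\to A\to\FF$, with $k+1$ in place of $k$.

Let $j>k$. Since $B$ is a retract of $A$, there is a class $x\in H_*A$ with $\epsilon_*x=\bar\tau_j$. The action on $\FF$ is trivial, so $\epsilon_*\delta x=0$. By Steinberger's computation \cite[III.2]{BMMS86} we have $\rho(\bar\tau_j)=\bar\tau_{j+1}$. Hence
\[
\epsilon_*\big(\rho(x)-x(\delta x)^{p-1}\big)=\bar\tau_{j+1}.
\]
By Theorem~\ref{thm:BR}, the image of $H_*A_s\to\cA_*$ contains $\bar\tau_{j+1}$ for all $j>k$. This image is a subcomodule algebra, so it contains $\Gamma_{k+1}$.

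Next, let $\fa$ be the kernel of $H_*A_s\to\cA_*$. The spectrum $A$ is connective and $H_0A=\FF$. So every element of $\fa$ of degree $\le0$ lies in the kernel of $H_*A_s\to H_*A$. The $s$-th power of this kernel is zero, because the spectral sequence for $A_s$ has $s$ non-zero columns. Therefore a non-zero product of $j$ homogeneous elements of $\fa$ has fewer than $s$ factors of non-positive degree. As $A_s$ is $(2-2s)$-connective, such a product has degree at least $j-s-2s^2$. This gives the second hypothesis.

We conclude that $A_s\otimes V_{k+1}$ is split for every $s$. Since $V_{k+1}$ is finite, $A^{h\TT}\otimes V_{k+1}$ is the fiber of a self-map of the split spectrum $\prod_s(A_s\otimes V_{k+1})$.
\end{proof}

This gives part (2) of Theorem~\ref{intro:positive}.

\begin{thm}\label{thm:commutative}
Let $n\ge0$, and let $R$ be a commutative ring spectrum which is $T(i)$-acyclic for all $i>n$. Suppose that $R\otimes V$ is split for some finite spectrum $V$ with $H_*V\neq0$. Then $X\otimes F(n+2)$ is nilpotent for every $K(R)$-module $X$.
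\end{thm}

\begin{proof}
Set
\[
B:=\ZZ\times_{\pi_0R}\tau_{\ge0}R.
\]
This is a connective commutative ring spectrum with $\pi_0B=\ZZ$, and the cofiber $C$ of $B\to R$ is bounded above. Since $X$ is a $K(B)$-module, it suffices to show that $K(B)\otimes F(n+2)$ is nilpotent.

We first transfer the splitting to $B$. For any $d$, we can write $R\otimes V\simeq Y\oplus Y'$, where $Y$ is split and $d$-connective and $Y'$ is bounded above. For $d\gg0$ the map $Y\to C\otimes V$ is null. Hence
\[
B\otimes V\simeq Y\oplus\mathrm{fib}(Y'\to C\otimes V).
\]
The second summand is bounded above. It is also bounded below, being a summand of $B\otimes V$. By Lemma~\ref{lem:bounded}, $B\otimes V\otimes V_l$ is split for $l\gg0$.

Propositions \ref{prop:split-to-classes} and \ref{prop:TCminus} now show that $\THH(B)^{h\TT}\otimes V_k$ is nilpotent for $k\gg0$. The target of the map in (K2) is a $\THH(B)^{h\TT}$-module via $\can$, so $\TC(B)\otimes V_k$ is nilpotent too. By (K4) and Lemma~\ref{lem:bounded}, $K(\ZZ)\otimes F(2)\otimes V_k$ is split for $k\gg0$. The same then holds for the $K(\ZZ)$-module $\TC(\ZZ)$ in place of $K(\ZZ)$. By (K1),
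\[
K(B)\simeq K(\ZZ)\times_{\TC(\ZZ)}\TC(B).
\]
Hence $K(B)\otimes F(2)\otimes V_k$ is nilpotent. By the thick subcategory theorem, $K(B)\otimes F(i)$ is nilpotent for $i\gg0$.

It remains to lower the type. Suppose that $i\ge n+2$ and that $K(B)\otimes F(i+1)$ is nilpotent. The ring $B$ is acyclic for $T(i-1)$ and $T(i)$, so $K(B)\otimes T(i)=0$ by (K3). Since $K(B)\otimes F(i)$ is a compact $K(B)$-module, some power $v^j$ of a $v_i$-self map of $F(i)$ acts on it by zero. It is thus a retract of $K(B)\otimes F(i)/v^j$, which is nilpotent because $F(i)/v^j$ has type $i+1$. Descending induction on $i$ completes the proof.
\end{proof}

\begin{example}\label{ex:universal}
The theorem applies in two universal cases.
\begin{enumerate}
\item Take $R=L_n^f\Sph$ and $V=F(n+1)$, so that $R\otimes V=0$. For every $L_n^f$-local ring spectrum $E$, the spectrum $K(E)$ is a $K(L_n^f\Sph)$-module. Hence $K(E)\otimes F(n+2)$ is nilpotent.
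\item Take $R=\tau_{\le d}\Sph$ and $n=0$, using Lemma~\ref{lem:bounded}. Since $\tau_{\le d}$ is a symmetric monoidal localization of connective spectra, every connective $d$-truncated ring spectrum $E$ is a $\tau_{\le d}\Sph$-algebra. Hence $K(E)\otimes F(2)$ is nilpotent.
\end{enumerate}
\end{example}

\section{$K$-Theory of Almost Local Ring Spectra}

The passage from these two cases to general rings uses an argument of \cite{LMMT24}. We state it for arbitrary ideals, since we need it twice. For a connective ring spectrum $E$, let $\Proj(E)$ be the $\infty$-category of finitely generated projective $E$-modules. Recall that $K^{\mathrm{cn}}(E)$ is the group completion of $\Proj(E)^\simeq$.

\begin{prop}\label{prop:reduction}
Let $m\ge1$, let $\cX$ be a localizing ideal containing $\ZZ$, and let $\cY\subseteq\Sp$ be a thick subcategory. Suppose that:
\begin{enumerate}
\item $K(L_{m-1}^f\Sph)\in\cX$;
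\item $K^{\mathrm{cn}}(\tau_{\ge0}E)\in\cX$ for every ring spectrum $E\in\cY$.
\end{enumerate}
Then $K(R)\in\cX$ for every ring spectrum $R$ with $R\otimes F(m)\in\cY$.
\end{prop}

\begin{proof}
Let $\cC\subseteq\Perf(R)$ be the thick subcategory generated by $R\otimes F(m)$. There is a localization sequence
\[
K(\cC)\to K(R)\to K(L_{m-1}^fR).
\]
The third term is a $K(L_{m-1}^f\Sph)$-module, so it lies in $\cX$. By (C1), it remains to show that $K^{\mathrm{cn}}(\cC)\in\cX$.

The mapping spectra of $\cC$ lie in $\cY$. So do those of $S_q\cC\simeq\mathrm{Fun}([q-1],\cC)$, which are finite limits of mapping spectra of $\cC$. The commutative monoid $|(S_\bullet\cC)^\simeq|$ is connected, hence grouplike, and it corresponds to the spectrum $\Sigma K^{\mathrm{cn}}(\cC)$. Group completion preserves colimits, so
\[
\Sigma K^{\mathrm{cn}}(\cC)\simeq\colim_{[q]\in\Delta^{\mathrm{op}}}\big((S_q\cC)^\simeq\big)^{\mathrm{gp}}.
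\]
For $x\in S_q\cC$, the retracts of finite sums of copies of $x$ form a full subcategory equivalent to $\Proj(\tau_{\ge0}\End(x))$. The $\infty$-category $S_q\cC$ is the filtered union of these subcategories. Hence $((S_q\cC)^\simeq)^{\mathrm{gp}}$ is a filtered colimit of the spectra $K^{\mathrm{cn}}(\tau_{\ge0}\End(x))$, which lie in $\cX$ by (2).
\end{proof}

We can now complete the proof of Theorem~\ref{intro:positive}.

\begin{thm}\label{thm:almost}
Let $R$ be an almost $L_n^f$-local ring spectrum. Then the fiber of $K(R)\to L_{n+1}^fK(R)$ belongs to $\ideal{\FF}$, and $K(R)\in\Spch$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:reduction} with $m=n+1$, with $\cY$ the bounded above spectra, and with
\[
\cX=\{X: X\otimes F(n+2)\in\ideal{\FF}\}.
\]
This ideal contains $\ZZ$ by (C1), and the two hypotheses are the two parts of Example~\ref{ex:universal}. We obtain $K(R)\otimes F(n+2)\in\ideal{\FF}$. The fiber of $K(R)\to L_{n+1}^fK(R)$ lies in $\ideal{K(R)\otimes F(n+2)}$, which proves the first claim. The second follows from (C2).
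\end{proof}

\section{A Counterexample}

Throughout this section we write
\[
D(X):=\hom(\FF,X).
\]
The functor $D$ preserves limits and takes values in $\FF$-modules. Margolis \cite{Mar74} showed that it annihilates the $p$-completions of finite spectra, using the self-injectivity of $\cA$. The same property gives the key lemma.

\begin{lem}\label{lem:tate}
Let $Z$ be a connective split spectrum of finite type, and let $C_p$ act on $Z^{\otimes p}$ by cyclic permutations. Then $D(Z^{\otimes p})^{tC_p}=0$.
\end{lem}

\begin{proof}
Set $M=H^*Z$. Since $Z^{\otimes p}$ is split, connective and of finite type,
\[
\pi_*D(Z^{\otimes p})\cong\Hom^*_{\cA}(M^{\otimes p},\cA).
\]
The functor $\Hom^*_\cA(-,\cA)$ is exact on bounded below modules \cite[Chapter 13]{Mar83}. Tate cohomology of $C_p$ is the homology of a $2$-periodic complex. So each Tate cohomology group of $\pi_*D(Z^{\otimes p})$ has the form $\Hom_\cA^*(N,\cA)$, where $N$ is a Tate cohomology group of $M^{\otimes p}$.

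The module $N$ is spanned by the classes $x^{\otimes p}$, with $x$ running over a homogeneous basis of $M$. It is thus concentrated in degrees divisible by $p$. The degree $2p^j-1$ of $Q_j$ is prime to $p$, so every $Q_j$ acts on $N$ by zero. By Lemma~\ref{lem:ann}, no non-zero element of $\cA$ is annihilated by all the $Q_j$. Hence $\Hom_\cA^*(N,\cA)=0$.

An $\FF[C_p]$-module with vanishing Tate cohomology is free. Choosing a basis of $\pi_*D(Z^{\otimes p})$, we find that $D(Z^{\otimes p})$ is induced from the trivial group, so its Tate construction vanishes.
\end{proof}

For a ring spectrum $A$ and an $A$-bimodule $M$, let $\widetilde K(A\oplus M)$ be the fiber of $K(A\oplus M)\to K(A)$. We use the same notation for $\THH$ and $\TC$. The structure of these spectra was studied in depth in \cite{LM12}, but what we need can be read off the cyclic bar construction.

\begin{prop}\label{prop:null}
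The spectrum $\widetilde\TC(\Sph\oplus\FF)$ is $p$-complete, and $D(\widetilde\TC(\Sph\oplus\FF))=0$.
\end{prop}

\begin{proof}
Regard $A=\Sph\oplus\FF$ as a graded ring, with $\FF$ in weight $1$. Then
\[
X:=\widetilde\THH(A)\simeq\bigoplus_{n\ge1}X_n,
\]
where $X_n$ is the part of weight $n$. The normalized cyclic bar construction in weight $n$ consists of one copy of $\FF^{\otimes n}$ in each of the degrees $n-1$ and $n$. So $X_n$ is $(n-1)$-connective and annihilated by a power of $p$. It follows that $X\simeq\prod_nX_n$ is $p$-complete, that $X^{tC_p}\simeq\prod_nX_n^{tC_p}$, and that $X^{tC_\ell}=0$ for $\ell\ne p$. By (K2), $\widetilde\TC(A)$ is the fiber of the map of $p$-complete spectra
\[
\varphi-\can\colon\prod_nX_n^{h\TT}\longrightarrow\prod_n(X_n^{tC_p})^{h\TT}.
\]
We shall show that $\varphi$ is an isomorphism and that $D(\can)$ is null.

Recall the construction of $\varphi$ from \cite[III.2]{NS18}, and its graded form from \cite[Appendix A]{AMMN22}. Set $Z_q=A^{\otimes(q+1)}$, and write $Z_{q,n}$ for its part of weight $n$. By edgewise subdivision, $X_n$ is $C_p$-equivariantly the realization of the weight $n$ part of $[q]\mapsto Z_q^{\otimes p}$. The Frobenius $X_n\to X_{pn}^{tC_p}$ is induced by the Tate diagonals $Z_{q,n}\to(Z_{q,n}^{\otimes p})^{tC_p}$. We make two observations.
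\begin{itemize}
\item The weight $n$ part of $Z_q^{\otimes p}$ is induced from the trivial group if $p\nmid n$. If $p\mid n$, it is the sum of $Z_{q,n/p}^{\otimes p}$ and an induced object.
\item The weight $n$ part of the subdivided simplicial object is degenerate above dimension $n$, since a non-degenerate $q$-simplex involves at least $q$ factors of positive weight. Every exact functor therefore commutes with its realization.
\end{itemize}

For $n\ge1$, the spectrum $Z_{q,n}$ is a finite sum of copies of $\FF^{\otimes n}$. It is bounded below and $p$-complete, so its Tate diagonal is an isomorphism by the Segal conjecture in the form of \cite{LNR12} and \cite[Theorem III.1.7]{NS18}. Apply the two observations to the exact functor $(-)^{tC_p}$. We find that $X_n\to X_{pn}^{tC_p}$ is an isomorphism, and that $X_n^{tC_p}=0$ for $p\nmid n$. Thus $\varphi$ is an isomorphism.

Now apply the observations to the exact functor $D(-)^{tC_p}$. It annihilates induced objects, and by Lemma~\ref{lem:tate} it annihilates each $Z_{q,n}^{\otimes p}$ with $n\ge1$. Hence $D(X_n)^{tC_p}=0$ for all $n\ge1$. The evaluation map $\FF\otimes D(X_n)\to X_n$ and the lax monoidality of $(-)^{hC_p}\to(-)^{tC_p}$ give a $\TT/C_p$-equivariant factorization
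\[
D(X_n^{hC_p})\simeq D(X_n)^{hC_p}\longrightarrow D(X_n)^{tC_p}\longrightarrow D(X_n^{tC_p})
\]
of the canonical map. Taking homotopy fixed points and the product over $n$, we see that $D(\can)$ is null. So $D(\varphi-\can)\simeq D(\varphi)$ is an isomorphism.
\end{proof}

The ring $\Sph\oplus\FF$ does not belong to $\Spch$. However, we can replace it by one that does, without changing the relative $K$-theory.

\begin{lem}\label{lem:compare}
The unit $\Sph\to\FF$ and the map $\FF\otimes\Sph\to\FF\otimes\FF$ induce an isomorphism
\[
\widetilde K(\Sph\oplus\FF)\simeq\widetilde K\big(\FF\oplus(\FF\otimes\FF)\big).
\]
\end{lem}

\begin{proof}
By (K1), it suffices to prove the same statement for $\widetilde\THH$. For a ring map $A\to E$, the bar resolution of the $E$-bimodule $E$ relative to $A$ gives a natural isomorphism
\[
\THH(E)\simeq\colim_{[q]\in\Delta^{\mathrm{op}}}\THH(A;E^{\otimes_A(q+1)}).
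\]
Thus $\widetilde\THH(A\oplus M)$ is, naturally in the pair $(A,M)$, a colimit of sums of the spectra $\THH(A;M^{\otimes_An})$ with $n\ge1$.

For $A=\FF$ and $M=\FF\otimes\FF$, the bimodule $M^{\otimes_An}$ is free on $\FF^{\otimes(n-1)}$. For a free bimodule, the map $A\otimes Y\otimes\Sph\to\THH(A;A\otimes Y\otimes A)$ is an isomorphism. Hence the comparison map
\[
\FF^{\otimes n}=\THH(\Sph;\FF^{\otimes n})\longrightarrow\THH(A;M^{\otimes_An})
\]
is an isomorphism for all $n\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:counter}]
The spectrum $R=\FF\oplus(\FF\otimes\FF)$ is split, so it belongs to $\Spch$. The summand $Y=\widetilde K(R)$ of $K(R)$ is connective. It is non-zero, because $\pi_0R=\FF[x]/x^2$ and so $\pi_1Y\cong\FF$.

By Lemma~\ref{lem:compare}, (K1) and Proposition~\ref{prop:null}, we have $\hom(\FF,Y)=0$ and $\hom(T(0),Y)=0$. For $i\ge1$, the spectrum $\hom(T(i),Y)$ is the limit of the tower $\Sigma^{jd}\hom(F(i),Y)$, where $d>0$ is the degree of the self-map. The connectivity of this tower tends to infinity, so its limit vanishes. Thus $\hom(X,Y)=0$ for all $X\in\Spch$. In particular, $Y\notin\Spch$, and so $K(R)\notin\Spch$.

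Now let $B=\FF\times_{\FF\otimes\FF}\FF$ be the pullback of the left and right units. It is nilpotent, so it belongs to $\Spch$. By construction, the two units become maps of commutative $B$-algebras. The multiplication $\FF\otimes\FF\to\FF$ identifies the $B$-algebra structures on their sources. Hence the bimodule $\FF\otimes\FF$ lifts to an $\FF$-bimodule in $B$-modules, and $R$ is a $B$-algebra. So $K(R)$ is a $K(B)$-module, and therefore $K(B)\notin\Spch$.
\end{proof}

\section{$K$-Theory and the Ideals of Eilenberg--MacLane Spaces}

Fix $m\ge1$, and set $W=\Sigma^\infty B^mC_p$. We first compare the ideal $\ideal{B^mC_p}$ with its unstable counterpart.

Let $\cU\subseteq\Sp$ be the full subcategory generated by $W$ under colimits and extensions, without desuspensions. It is the connective part of a $t$-structure \cite[Proposition 1.4.4.11]{Lur17}. Its objects are $m$-connective and \emph{torsion}, by which we mean that their homotopy groups are $p$-power torsion. Part (2) of the next lemma is a stable form of an argument of Bousfield \cite{Bou94}.

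\begin{lem}\label{lem:U}
\leavevmode
\begin{enumerate}
\item Every bounded $m$-connective torsion spectrum belongs to $\cU$.
\item If $Y\in\cU$ is $(m+1)$-connective, then $\Sigma^{-1}Y\in\cU$.
\item If $X\in\ideal{B^mC_p}$, then $\tau_{>m}X\in\cU$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The spectrum $W\otimes\FF$ is a colimit of copies of $W$, and it has $\Sigma^m\FF$ as a retract. Every bounded $m$-connective torsion spectrum is built from $\Sigma^m\FF$ by colimits and extensions.

(2) The $t$-structure gives a cofiber sequence $Y'\to Y\to Z$, where $Y'\in\Sigma\cU$ and $Z$ lies in the heart. The ring $\tau_{\ge0}\End(Z)$ is discrete. So $Z$ is a $\ZZ$-module, and $Z\simeq\bigoplus_j\Sigma^j\pi_jZ$. As $Y'$ and $Y$ are $(m+1)$-connective, so is $Z$. By (1) we get $Z\in\Sigma\cU$, which forces $Z=0$.

(3) Consider a map of $(m+1)$-connective torsion spectra whose fiber is bounded above. By (1) the fiber lies in $\cU$, so the source lies in $\cU$ if and only if the target does. In particular, for a torsion spectrum $X$, the condition $\tau_{\ge j}X\in\cU$ is independent of $j\ge m+1$. Let $\mathcal K$ be the class of torsion spectra that satisfy it.

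The class $\mathcal K$ is closed under sums and suspensions, and by (2) under desuspensions. If $X\to X'\to X''$ is a cofiber sequence, then the map
\[
\mathrm{cofib}(\tau_{>m}X\to\tau_{>m}X')\longrightarrow\tau_{>m}X''
\]
has bounded above fiber. So $\mathcal K$ is closed under cofibers as well. It is thus a localizing subcategory. It contains $\Sigma W$, and hence it contains $\ideal{B^mC_p}$.
\end{proof}

Let $L\colon\Sp\to\Sp/\ideal{B^mC_p}$ be the quotient functor, which is symmetric monoidal and preserves colimits. Call a map of spaces an \emph{$L$-equivalence} if $L\Sigma^\infty_+$ inverts it, and call a space \emph{$L$-acyclic} if its map to the point is an $L$-equivalence. The $L$-equivalences are closed under colimits and finite products. Consequently, a map with $L$-acyclic fibers is an $L$-equivalence. Applied to the inclusion of a point, this shows that a connected space with $L$-acyclic loop space is $L$-acyclic.

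\begin{lem}\label{lem:loops}
For every $Y\in\cU$, the space $\Omega^\infty Y$ is $L$-acyclic.
\end{lem}

\begin{proof}
The functor $Y\mapsto L\Sigma^\infty_+\Omega^\infty Y$, from connective spectra to commutative algebras in $\Sp/\ideal{B^mC_p}$, preserves colimits. So the class of spectra that it sends to the initial algebra is closed under colimits.

This class is also closed under extensions. Indeed, let $Y'\to Y\to Y''$ be a cofiber sequence with $Y'$ in the class. The functor inverts $Y'\to0$, so it inverts its pushout $Y\to Y''$.

Finally, the class contains $W$, by the Snaith splitting $\Sigma^\infty\Omega^\infty W\simeq\bigoplus_{j\ge1}(W^{\otimes j})_{h\Sigma_j}$.
\end{proof}

It follows that, modulo $\ideal{B^mC_p}$, the $K$-theory of a connective ring sees only a finite truncation.

\begin{prop}\label{prop:truncate}
Let $E$ be a connective ring spectrum with $\tau_{>m}E\in\cU$. Then the cofiber of $K^{\mathrm{cn}}(E)\to K^{\mathrm{cn}}(\tau_{\le m}E)$ belongs to $\ideal{B^mC_p}$.
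\end{prop}

\begin{proof}
The map $\Proj(E)^\simeq\to\Proj(\tau_{\le m}E)^\simeq$ is bijective on components. Its fiber over the image of a module $P$ is connected, with loop space $\Omega^\infty\tau_{>m}\End_E(P)$. The spectrum $\tau_{>m}\End_E(P)$ is a retract of a finite sum of copies of $\tau_{>m}E$, so it lies in $\cU$. By Lemma~\ref{lem:loops}, the map has $L$-acyclic fibers, and hence is an $L$-equivalence.

The group completion of a commutative monoid $M$ is $\colim_j\Sigma^{-j}\Sigma^\infty B^jM$, and $B^jM$ is the realization of a simplicial space of finite powers of $B^{j-1}M$. So $L$ inverts the group completion of any map of commutative monoids which is an $L$-equivalence.
\end{proof}

\begin{thm}\label{thm:corrected}
If $R\in\Sp^{[m]}$ is a ring spectrum, then $K(R)\in\Sp^{[m]}$.
\end{thm}

\begin{proof}
We apply Proposition~\ref{prop:reduction} with $\cX=\Sp^{[m]}$ and $\cY=\ideal{B^mC_p}$. By (C3), the ideal $\cX$ contains $\Spch$. In particular it contains $\ZZ$, and by Theorem~\ref{thm:almost} it contains $K(L_{m-1}^f\Sph)$.

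Let $E\in\cY$ be a ring spectrum. By Lemma~\ref{lem:U}(3) and Proposition~\ref{prop:truncate}, the map
\[
K^{\mathrm{cn}}(\tau_{\ge0}E)\longrightarrow K^{\mathrm{cn}}(\tau_{\le m}\tau_{\ge0}E)
\]
has cofiber in $\cY\subseteq\cX$. Its target lies in $\Spch$, by Theorem~\ref{thm:almost} and (C1). Hence its source lies in $\cX$, as required.
\end{proof}

\section{Applications}

The ideals $\Sp^{[m]}$ also contain rings of infinite height. The following proposition completes the proof of Theorem~\ref{intro:corrected}.

\begin{prop}\label{prop:MU}
Every $\MU$-module belongs to $\Sp^{[m]}$, for all $m\ge1$.
\end{prop}

\begin{proof}
It suffices to show that $\BP\otimes F(m)\in\ideal{B^mC_p}$. Let $P(i)=\BP/(p,v_1,\dots,v_{i-1})$, with $P(0)=\BP$. These are homotopy associative ring spectra under $\BP$, and $v_i^{-1}P(i)$ has the same Bousfield class as $K(i)$ \cite{Rav84}. So $v_i^{-1}P(i)\otimes F(m)=0$ for $i<m$. Repeated use of (C2) gives $\BP\otimes F(m)\in\ideal{P(m)}$. We show that a shift of $P(m)$ is a retract of $P(m)\otimes W$, where $W=\Sigma^\infty B^mC_p$.

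Let $\iota\in H^mW$ be the fundamental class, and set $d=2(1+p+\dots+p^{m-1})$. By a theorem of Tamanoi \cite{Tam97}, the class $Q_{m-1}\cdots Q_1Q_0\iota\in H^dW$ is non-zero and lifts to $\BP^d(W)$. Let $x\in P(m)^d(W)$ be the image of such a lift.

The fiber of $P(m)\to\FF$ is $(2p^m-2)$-connective, and $d\le2p^m-2$. So the map $P(m)_dW\to H_dW$ is surjective. We can therefore choose $a\in P(m)_dW$ whose pairing with $x$ is $1\in\pi_0P(m)=\FF$. Then $a$ and $x$ define maps of left modules
\[
\Sigma^dP(m)\longrightarrow P(m)\otimes W\longrightarrow\Sigma^dP(m)
\]
whose composite is the identity.
\end{proof}

Carmeli's argument for $\Spch$ extends directly to $\Sp^{[2]}$.

\begin{prop}\label{prop:J}
For every connective $X\in\Sp^{[2]}$,
\[
\Map(X,\Sph_p^\times)\simeq\Hom(\pi_0X,\FF^\times)\times\Map\big(\tau_{\ge0}L_{K(1)}X,(\Sph_p^\times)^\wedge_p\big).
\]
\end{prop}

\begin{proof}
Let $\mathfrak g$ be as in (C4), and consider the maps
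\[
X\longrightarrow L_1^fX\longrightarrow L_{K(1)}X\longleftarrow\tau_{\ge0}L_{K(1)}X.
\]
The fiber of the first lies in $\ideal{X\otimes F(2)}\subseteq\ideal{B^2C_p}$. The second is a $p$-completion. The fiber of the third is bounded above. Thus $\hom(-,\mathfrak g)$ inverts all three. The outer terms are connective, so maps from them to $\mathfrak g$ are the same as maps to $(\Sph_p^\times)^\wedge_p$. The result follows from the splitting $\Sph_p^\times\simeq\FF^\times\oplus(\Sph_p^\times)^\wedge_p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro:J}]
By Theorem~\ref{thm:corrected}, $K(R)\in\Sp^{[2]}$. This ideal contains all bounded above spectra, so it contains $X=\tau_{\ge0}\Sigma^{-t}K(R)$. Since $L_{K(1)}X\simeq\Sigma^{-t}L_{K(1)}K(R)$, the claim follows from Proposition~\ref{prop:J}.
\end{proof}

Finally, since $\Sp^{[2]}$ is preserved by $K$-theory, we can iterate.

\begin{cor}
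Let $R$ be a commutative ring spectrum which belongs to $\Spch$ or admits an $\MU$-module structure. Then the conclusion of Corollary~\ref{intro:J} holds with $K(R)$ replaced by any of its iterates $K(K(\cdots K(R)\cdots))$. \qed
\end{cor}

For example, the iterated $K$-theory spectra of $\ZZ$ reach arbitrarily large chromatic heights, but their maps to $\Sph_p^\times$ never see beyond height one.

\end{document}
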